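\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\renewenvironment{proof}[1][Proof]{\begin{IEEEproof}[#1]}{\end{IEEEproof}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\beps}{\bm{\epsilon}}
\newcommand{\bzero}{\bm{0}}
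\theoremstyle{plain}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{construction}{Construction}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}
\theoremstyle{remark}
\newtheorem{remark}{\indent Remark}
\allowdisplaybreaks

\begin{document}
\title{The Sphere-Packing Exponent of Analog Codes:\\ Attainable for One Error, Unattainable for Two or More}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analog codes over $\R$ whose redundancy $r$ is fixed or grows slowly with the length $n$, for any fixed number of outlying errors. Let $\Gamma_m(n,n-r)$ be the least ratio between the outlier threshold and the noise level that allows $\tau$ errors to be corrected and $\sigma$ more to be detected, where $m=2\tau+\sigma$. Write $\Gamma_m(n,n-r)=n^{1+\kappa/r}$ and $t=\lfloor m/2\rfloor$. To leading order, sphere packing gives $\kappa\ge t$ and random codes give $\kappa\le m-1$. These agree for $m=2$, the case settled in recent work. We prove that the sphere-packing value is asymptotically attained if and only if $m\le3$. First, for every $m\ge4$ and all $m\le r<n$,
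\[
\Gamma_m(n,n-r)\ge r^{-C_m}\,n^{1+\theta_t/r},
\]
where $\theta_t\ge\frac{82}{81}t$ and $\theta_t/t\to\frac{13}{12}$. In this sense binary BCH codes have no analog counterpart that corrects two or more errors. The proof is Fourier-analytic and exploits errors of two very different magnitudes. Second, we construct explicit single-error-correcting, double-error-detecting codes with
\[
\Gamma_3(\cC)=O\Bigl(n^{1+\frac{1}{r-2\sqrt r}}\Bigr)
\]
for every fixed $r\ge5$. Their exponent is asymptotically optimal, and the excess over $1$ is asymptotically half that of the random construction.
\end{abstract}

\section{Introduction}\label{sec:intro}

A resistive crossbar multiplies a real vector by a real matrix in a single step, but every entry of the result is slightly inaccurate, and a faulty cell can make an entry wrong by a large amount. Since the computation is linear, it can be protected by making each row of the matrix a codeword of a real linear code. The redundant coordinates are paid for in hardware, so one wants to handle several faults with as few of them as possible.

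In Roth's model~\cite{Roth20}, the inaccuracies are bounded by $\delta$, and the decoder has to locate the outlying errors that exceed a threshold $\Delta$. For a code $\cC$, the least ratio $\Delta/\delta$ at which $\tau$ errors can be corrected and $\sigma$ more can be detected depends only on $m=2\tau+\sigma$, and is denoted by $\Gamma_m(\cC)$. The basic problem of the subject is to find its minimum $\Gamma_m(n,n-r)$ over all real linear $[n,n-r]$ codes.

For $m\le2$ and fixed $r$, the answer is now known. Li, Jian, Wang, and Wei~\cite{LJWW} determined $\Gamma_1(n,n-r)$ and $\Gamma_2(n,n-2)$ exactly, and constructed codes with $\Gamma_2(\cC)=O(n^{1+1/(r-1)})$. Jiang, Liu, Huang, and Hou~\cite{JLHH} then proved the matching converse, so that
\begin{equation}\label{eq:m2}
\Gamma_2(n,n-r)=\Theta\Bigl(n^{1+\frac1{r-1}}\Bigr)\quad\text{for every fixed } r\ge2 .
\end{equation}
For $m\ge3$, we know of no lower bound in this regime other than the one inherited from~\eqref{eq:m2}.

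There is a reason why $m\ge3$ is different. Put $t=\lfloor m/2\rfloor$ and write $\Gamma_m(n,n-r)=n^{1+\kappa/r}$. To leading order in $r$, a sphere-packing argument gives $\kappa\ge t$ and a Gilbert--Varshamov argument gives $\kappa\le m-1$; see Proposition~\ref{prop:classical}. The two bounds coincide only for $m=2$. The gap is a familiar one: with $q=\Gamma_m(n,n-r)/n$ in the role of the alphabet size, $r=\kappa\log_qn$, and $t$ and $m-1$ are the classical coefficients for codes of minimum distance $m+1$. Over the binary alphabet, BCH codes attain the coefficient $t$ for every $m$. Yekhanin~\cite{Yekhanin} recently showed that $t$ is attained over every fixed alphabet when $m=3$ or $m=4$.

In this paper, we decide for every $m$ whether analog codes attain the sphere-packing coefficient. They do so exactly when $m\le3$. We first prove that, for $m\ge4$ and fixed $r\ge m$,
\begin{equation}\label{eq:theta}
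\Gamma_m(n,n-r)=\Omega\bigl(n^{1+\theta_t/r}\bigr),\qquad
\theta_t\eqdef\begin{cases} t+\frac1{9t}, & t\in\{2,3\},\\[2pt] t+\frac16\lfloor t/2\rfloor, & t\ge4.\end{cases}
\end{equation}
We have $\theta_t\ge\frac{82}{81}t$ for all $t\ge2$. Thus, from double-error correction onward, every analog code needs a constant factor more redundancy than sphere packing predicts.

Next, we give an explicit construction showing that, for every fixed $r\ge5$,
\[
\Gamma_3(n,n-r)=O\Bigl(n^{1+\frac1{r-2\sqrt r}}\Bigr).
\]
In view of~\eqref{eq:m2}, this is optimal to leading order: a single-error-correcting code can be made to detect a second error at the cost of only $O(\sqrt r)$ additional checks. Both results extend to all $r=o(\log n/\log\log n)$. We do not determine the exact coefficient for $m\ge4$, which remains between $\theta_t$ and $m-1$.

The lower bound rests on a feature that finite fields lack. A sum of columns of the parity-check matrix may be small without being zero, and it may then be cancelled by other columns taken with small coefficients. To find such a cancellation we have to show that two differently constructed sets intersect, which does not follow from the pigeonhole principle. We show that a code close to the sphere-packing bound makes both sets so evenly distributed that they cannot avoid each other. The construction goes back to Behrend's observation~\cite{Behrend} that a strictly convex surface has no three collinear points, which is also used in~\cite{Yekhanin}. A single surface is nearly flat at small scales and only reproduces the Gilbert--Varshamov exponent, so we use a separate piecewise quadratic check for each scale.

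We now describe related work. Wei and Roth~\cite{WR} constructed multiple-error-correcting analog codes from spherical codes and disjunct matrices, with redundancy at least logarithmic in $n$. Characterizations of $\Gamma_m(\cC)$ and codes of small dimension are studied in~\cite{RZYSJ,ZYRSJ}. Geometrically, our problem asks for point sets that are far from degenerate, and is therefore related to Heilbronn's triangle problem and its higher-dimensional versions~\cite{CPZ,Zakharov}. Several of our tools come from the theory of Sidon sets. Counting short differences with a window is due to Erd\H{o}s and Tur\'an~\cite{ET}. Cilleruelo and Timmons~\cite{CT} bounded Sidon sets whose differences remain distinct under several dilations, with a saving governed by the number of dilations. Ortega and Prendiville~\cite{OP} proved that extremal Sidon sets are Fourier uniform. For $t\le3$ we also use the Hardy--Littlewood majorant inequality~\cite{HL}; combining nonnegative Fourier coefficients with higher norms in this way is in the spirit of Kelley and Meka~\cite{KM}. Table~\ref{tab:summary} lists the resulting bounds.

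\begin{table*}[ht]
\caption{Bounds $\Omega(n^{1+\alpha})\le\Gamma_m(n,n-r)\le O(n^{1+\beta})$ for Fixed $r\ge m$}
\label{tab:summary}
\centering
{\renewcommand{\arraystretch}{2.2}\everymath={\displaystyle}
\begin{tabular}{cclcl}
\hline\hline
$m$ & $\alpha$ & Reference & $\beta$ & Reference\\
\hline
$2$ & $\frac1{r-1}$ & \cite{JLHH} & $\frac1{r-1}$ & \cite{LJWW}\\
$3$ & $\frac1{r-1}$ & \cite{JLHH} & $\frac1{r-2\sqrt r}$\quad $(r\ge5)$ & Theorem~\ref{thm:upper}\\
$4,5$ & $\frac{2+1/18}{r}$ & Theorem~\ref{thm:lower} & $\frac{m-1}{r-m+1}$ & Proposition~\ref{prop:classical}\\
$6,7$ & $\frac{3+1/27}{r}$ & Theorem~\ref{thm:lower} & $\frac{m-1}{r-m+1}$ & Proposition~\ref{prop:classical}\\
$\ge8$ & $\frac{\lfloor m/2\rfloor+\lfloor m/4\rfloor/6}{r}$ & Theorem~\ref{thm:lower} & $\frac{m-1}{r-m+1}$ & Proposition~\ref{prop:classical}\\
\hline\hline
\end{tabular}}
\end{table*}

Section~\ref{sec:pre} recalls the model, states the main theorem, and reduces it to a question about matrices. Section~\ref{sec:lower} derives the lower bound from a two-scale moment inequality, whose proof occupies Section~\ref{sec:proof}. Section~\ref{sec:upper} contains the construction and completes the proof of the main theorem.

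\section{Preliminaries}\label{sec:pre}

We write $[n]=\{0,\ldots,n-1\}$. The weight of a vector is its number of nonzero entries, $\norm{\cdot}_p$ is the $\ell_p$ norm, and $\norm{\cdot}=\norm{\cdot}_2$. Floors and remainders of vectors are taken coordinatewise. For $\be\in\R^n$, let $\Supp_\Delta(\be)\eqdef\{j\in[n]:|e_j|>\Delta\}$.

Let $\cC\subseteq\R^n$ be a linear code. The decoder receives $\by=\bc+\beps+\be$, where $\bc\in\cC$, $\norm{\beps}_\infty\le\delta$, and $\be$ has weight at most $\tau+\sigma$. It outputs a subset of $[n]$ or the flag ``e''. It is a $(\tau,\sigma)$-decoder for the thresholds $(\delta,\Delta)$ if the following always hold.
\begin{itemize}
\item[(D1)] When $\be$ has weight at most $\tau$, the output is a subset of $\Supp_0(\be)$.
\item[(D2)] When the output is a set, it contains $\Supp_\Delta(\be)$.
\end{itemize}
For $\bc\ne\bzero$, let $|c|_{(0)}\ge\cdots\ge|c|_{(n-1)}$ be the magnitudes of its entries. Define
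\[
h_m(\cC)\eqdef\max_{\bc\in\cC\setminus\{\bzero\}}\frac{|c|_{(0)}}{|c|_{(m)}},\qquad \Gamma_m(\cC)\eqdef2h_m(\cC)+2 .
\]

\begin{theorem}[\cite{Roth20,WR}]
The code $\cC$ has a $(\tau,\sigma)$-decoder for $(\delta,\Delta)$ if and only if $\Delta/\delta\ge\Gamma_{2\tau+\sigma}(\cC)$.
\end{theorem}

Clearly, $\Gamma_m(\cC)\ge4$, and $\Gamma_m(\cC)$ is nondecreasing in $m$. It is infinite when $m$ exceeds the redundancy, so we consider $2\le m\le r<n$. We put $t\eqdef\lfloor m/2\rfloor$ and define $\kappa_m(n,r)$ by
\[
\Gamma_m(n,n-r)=n^{1+\kappa_m(n,r)/r}.
\]

\begin{problem}\label{prob}
For which $m$ does $\kappa_m(n,r)$ approach the sphere-packing value $t$ when $r$ is large and $n$ is much larger?
\end{problem}

Our main theorem answers this question for all $m$.

\begin{theorem}\label{thm:main}
Fix $m\ge2$, and let $r\to\infty$ with $r\log r=o(\log n)$. Then the following statements hold.
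\begin{enumerate}
\item If $m\le3$, then $\kappa_m(n,r)\to t=1$.
\item If $m\ge4$, then $\theta_t-o(1)\le\kappa_m(n,r)\le m-1+o(1)$, where $\theta_t\ge\frac{82}{81}t$ is given by~\eqref{eq:theta}.
\end{enumerate}
\end{theorem}

\subsection{A matrix characterization of $\Gamma_m$}

Call a real matrix \emph{bounded} if its entries lie in $[-1,1]$. For a bounded $r\times n$ matrix $H=(\bh_j)_{j\in[n]}$, define its \emph{$m$-separation} by
\[
s_m(H)\eqdef\min\bigl\{\norm{H\bx}_\infty:\ \bx\text{ has weight at most }m,\ \norm{\bx}_\infty=1\bigr\}.
\]
Note that $s_m(H)\le1$. The second part of the next proposition follows the normalization in~\cite{JLHH}, with an Auerbach basis in place of John's ellipsoid.

\begin{proposition}\label{prop:matrix}
\begin{enumerate}
\item If $H$ is a bounded $r\times n$ matrix, then every nonzero subspace $\cC$ of $\ker H$ satisfies $\Gamma_m(\cC)\le2n/s_m(H)+2$.
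\item For every linear $[n,n-r]$ code $\cC$, there is a bounded $r\times\lceil n/2\rceil$ matrix $H'$ with $s_m(H')\ge n/(r^2\,\Gamma_m(\cC))$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Write a nonzero codeword as $\bc=\bx+\beps$, where $\bx$ keeps the $m$ entries of largest magnitude. Then
\[
s_m(H)\,|c|_{(0)}\le\norm{H\bx}_\infty=\norm{H\beps}_\infty\le n\,|c|_{(m)} .
\]

2) By Auerbach's lemma~\cite[Proposition~1.c.3]{LT}, every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm $1$. Apply this to $\cC^\perp$ with the $\ell_1$ norm. We get a parity-check matrix $H$ whose rows have $\ell_1$ norm $1$ and which satisfies $\norm{H^{\mathsf T}\bu}_1\ge\norm{\bu}_\infty$ for all $\bu\in\R^r$. Comparing support functions, we see that the zonotope $\{H\beps:\norm{\beps}_\infty\le1\}$ contains the $\ell_1$ unit ball, and hence the cube $[-1/r,1/r]^r$.

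Let $\bx$ have weight at most $m$ and $\norm{\bx}_\infty=1$, and put $\gamma=r\norm{H\bx}_\infty$. There is an $\beps$ with $H\beps=H\bx$ and $\norm{\beps}_\infty\le\gamma$. If $\gamma<1$, then $\bc=\bx-\beps$ is a codeword with $|c|_{(0)}\ge1-\gamma$ and $|c|_{(m)}\le\gamma$, so $\Gamma_m(\cC)\ge2/\gamma$. If $\gamma\ge1$, the same inequality is trivial. Hence $\norm{H\bx}_\infty\ge2/(r\,\Gamma_m(\cC))$.

Since $\sum_j\norm{\bh_j}_1=r$, at least $\lceil n/2\rceil$ columns have $\norm{\bh_j}_1\le2r/n$. Multiply that many of them by $n/(2r)$ to form $H'$.
\end{proof}

\subsection{The two classical bounds}

The following arguments are standard. We include them to fix the benchmarks.

\begin{lemma}\label{lem:packing}
For $r\ge t$, every bounded $r\times n$ matrix satisfies $s_{2t}(H)\le3t^2n^{-t/r}$.
\end{lemma}

\begin{proof}
Let $s=s_{2t}(H)$. We may assume $s>0$ and $n\ge t$. The sums of $t$ distinct columns lie in $[-t,t]^r$, and their pairwise $\ell_\infty$ distances are at least $s$. Therefore $(n/t)^t\le\binom nt\le(1+2t/s)^r\le(3t/s)^r$.
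\end{proof}

\begin{proposition}\label{prop:classical}
There are constants $c_m,C_m>0$ such that, for all $m\le r<n$,
\[
c_m\,r^{-2}\,n^{1+\frac tr}\le\Gamma_m(n,n-r)\le C_m\sqrt r\;n^{1+\frac{m-1}{r-m+1}} .
\]
\end{proposition}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:matrix} and Lemma~\ref{lem:packing}. For the upper bound, choose $2n$ columns independently and uniformly from $[-1,1]^r$. Call an ordered $m$-tuple of distinct columns bad if its first member is within Euclidean distance $\varepsilon$ of the span of the others. The part of the cube within distance $\varepsilon$ of an $(m-1)$-dimensional subspace has volume at most $(2\sqrt r)^{m-1}(2\varepsilon)^{r-m+1}$. Hence the expected number of bad tuples is at most $(2n)^mr^{(m-1)/2}\varepsilon^{r-m+1}$. Choose $\varepsilon$ so that this equals $n$; then $1/\varepsilon=O_m(n^{(m-1)/(r-m+1)})$. For some outcome, deleting $n$ columns destroys all bad tuples. The remaining matrix has $m$-separation at least $\varepsilon/\sqrt r$, and Proposition~\ref{prop:matrix} applies.
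\end{proof}

\section{Lower bound for multiple-error correction}\label{sec:lower}

In this section, we prove the following theorem, assuming one inequality whose proof is given in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:lower}
For every $t\ge2$ there is a constant $C$ such that, for all $r\ge2t$ and all $n$, every bounded $r\times n$ matrix $H$ satisfies
\begin{equation}\label{eq:sep}
s_{2t}(H)\le r^{C}\,n^{-\theta_t/r}.
\end{equation}
Consequently, for every $m\ge4$ there is a constant $C_m$ such that $\Gamma_m(n,n-r)\ge r^{-C_m}n^{1+\theta_t/r}$ for all $m\le r<n$.
\end{theorem}

The second assertion follows from the first by Proposition~\ref{prop:matrix}. We fix $H$ and put $s=s_{2t}(H)$. In this section and the next, $X\lesssim Y$ means that $X\le r^{Cr}Y$ for some $C$ depending only on $t$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Since $r\ge4$, this notation absorbs constants and their $r$-th powers. A reader interested only in fixed $r$ may read it as ``up to a constant factor.''

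We may assume that $s>0$. We may also assume that $n\ge r^{C_0r}$ for a sufficiently large $C_0=C_0(t)$, since otherwise \eqref{eq:sep} follows from $s\le1$.

\subsection{Rounding at two scales}

Set
\[
k\eqdef\lceil t/2\rceil,\qquad \ell\eqdef\lfloor t/2\rfloor,\qquad
\eta\eqdef\begin{cases}1/3,&t\in\{2,3\},\\ \lfloor\ell/2\rfloor,&t\ge4,\end{cases}
\]
and
\[
Q\eqdef\bigl\lceil n^{(k-\eta)/r}\bigr\rceil,\qquad P\eqdef\Bigl\lceil\frac{5t}{sQ}\Bigr\rceil,\qquad N\eqdef PQ,\qquad D\eqdef\frac{N^r}{n^t}.
\]
The quantity $D$ measures how far $H$ is from the sphere-packing bound. By Lemma~\ref{lem:packing} and the size of $n$, we have $P,Q\ge4t$ and $5t\le Ns\le10t$, and
\begin{equation}\label{eq:sizes}
D\gtrsim1,\qquad Q^r\approx n^{k-\eta},\qquad P^r\approx D\,n^{\ell+\eta}.
\end{equation}
Since $D\approx s^{-r}n^{-t}$, the bound \eqref{eq:sep} will follow once we show that
\begin{equation}\label{eq:goal}
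D\gtrsim n^{\theta_t-t}.
\end{equation}

Round the columns of $H$ to the integer vectors
\[
\ba_i\eqdef\lfloor N\bh_i\rfloor,\qquad \bb_i\eqdef\lfloor P\bh_i\rfloor,\qquad \bd_i\eqdef\lfloor Q\bh_i\rfloor .
\]
Their entries have magnitude at most $N$, $P$, and $Q$, respectively, and
\begin{equation}\label{eq:digits}
\ba_i-Q\bb_i\in[Q]^r,\qquad \ba_i-P\bd_i\in[P]^r .
\end{equation}
The vectors $\bd_i$ are needed only for $t=3$. From now on, the separation of $H$ is used only through the next lemma.

\begin{lemma}\label{lem:norel}
Let $\bx,\by\in\Z^n$ satisfy $\bx\ne\bzero$ and $\norm{\bx}_1+\norm{\by}_1\le2t$. Then
\[
\sum_i x_i\ba_i+\sum_i y_i\bb_i\ne\bzero\quad\text{and}\quad\sum_i x_i\ba_i+\sum_i y_i\bd_i\ne\bzero .
\]
\end{lemma}

\begin{proof}
The vector $\bz=\bx+\by/Q$ has weight at most $2t$, and $\norm{\bz}_\infty\ge1-2t/Q\ge1/2$. Thus $\norm{NH\bz}_\infty\ge Ns/2>2t$. The first sum differs from $NH\bz$ by at most $2t$ in each coordinate, so it is nonzero. For the second sum, use $\bz=\bx+\by/P$.
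\end{proof}

For $1\le j\le t$ and $\bg\in\Z^r$, let $R_j(\bg)$ be the number of tuples $(i_1,\ldots,i_{2j})$ of \emph{distinct} indices such that
\[
\ba_{i_1}+\cdots+\ba_{i_j}-\ba_{i_{j+1}}-\cdots-\ba_{i_{2j}}=\bg .
\]
Define $R'_j(\bg)$ in the same way, with $\bb_i$ in place of $\ba_i$.

\begin{lemma}\label{lem:count}
If $t/2\le j\le t$, then $R_j(\bg)\le t!\,n^{2j-t}$ and $R'_j(\bg)\lesssim Q^rn^{2j-t}$ for all $\bg$.
\end{lemma}

\begin{proof}
Fix the last $2j-t$ indices. The first $t$ indices, with their signs, define a vector $\bx\in\{0,\pm1\}^n$ of weight $t$ for which $\sum_ix_i\ba_i$ is prescribed. By Lemma~\ref{lem:norel} with $\by=\bzero$, there is at most one such $\bx$. This proves the first bound. By~\eqref{eq:digits}, once the signed sum of the $\bb_i$ is known, the signed sum of the $\ba_i$ has at most $(2jQ)^r$ possible values. This gives the second bound.
\end{proof}

\subsection{Moments of an exponential sum}

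Let $\mathrm{e}(y)=\exp(2\pi\sqrt{-1}\,y)$. For a finitely supported function $\psi$ on $\Z^r$, write $\widehat\psi(\bxi)=\sum_{\bg}\psi(\bg)\,\mathrm{e}(\ip{\bxi}{\bg})$. All integrals are over the torus $\T^r=\R^r/\Z^r$. Let $\mu$ be the distribution of $\bb_i$ for a uniformly random index $i$, and define
\[
f(\bxi)\eqdef\widehat\mu(\bxi)=\frac1n\sum_{i\in[n]}\mathrm{e}(\ip{\bxi}{\bb_i}),\qquad T_q\eqdef P^r\int|f|^q .
\]
The following lemma lets us pass between tuples of distinct indices and arbitrary tuples. It expresses the familiar fact that a Krawtchouk-type polynomial of even degree is positive outside a window of width $O(\sqrt n)$.

\begin{lemma}\label{lem:positive}
For every $j\ge1$ there is a constant $K_j$ with the following property. Let $z_0,\ldots,z_{n-1}$ be complex numbers of modulus $1$, let $S$ be their sum, and let
\[
E\eqdef\sum_{i_1,\ldots,i_{2j}\ \mathrm{distinct}}z_{i_1}\cdots z_{i_j}\,\overline{z_{i_{j+1}}}\cdots\overline{z_{i_{2j}}} .
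\]
Then $E$ is real and $E\ge\frac12|S|^{2j}-K_jn^j$.
\end{lemma}

\begin{proof}
Exchanging the two halves of the tuple shows that $E$ is real. By inclusion--exclusion over the set partitions of the $2j$ positions, $E$ is a linear combination, with coefficients depending only on $j$, of products having one factor $\sum_iz_i^{b}$, $b\in\Z$, for each block. A singleton block contributes $S$ or $\overline S$, and every other block contributes a factor of modulus at most $n$. The partition into singletons gives $|S|^{2j}$ with coefficient $1$. Any other partition has $u\le2j-2$ singletons and at most $j-u/2$ further blocks. For every $K\ge1$, its product has modulus at most
\[
|S|^un^{j-u/2}\le K^{-2}|S|^{2j}+K^{2j}n^j ,
\]
as one sees by comparing $|S|$ with $K\sqrt n$. Choose $K$ large in terms of $j$.
\end{proof}

\begin{lemma}\label{lem:even}
If $j$ is an integer with $\max\{t/2,\ \ell+\eta\}\le j\le t$, then $T_{2j}\lesssim D$.
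\end{lemma}

\begin{proof}
Lemma~\ref{lem:positive} with $z_i=\mathrm{e}(\ip{\bxi}{\bb_i})$ gives $n^{2j}|f|^{2j}\le2\widehat{R'_j}+2K_jn^j$. Integrating, and then using Lemma~\ref{lem:count} and~\eqref{eq:sizes}, we obtain
\[
T_{2j}\lesssim P^rn^{-2j}R'_j(\bzero)+P^rn^{-j}\lesssim D+Dn^{\ell+\eta-j}\lesssim D .
\]
\end{proof}

So if $D$ is small, then the high moments of $f$ are small. The heart of the argument is that they cannot be too small. We state this now and prove it in the next section.

\begin{theorem}[Two-Scale Moment Inequality]\label{thm:core}
For every integer $q$ with $2\ell\le q<4\ell$,
\begin{equation}\label{eq:core}
n^{\eta}\lesssim T_q\,(D\,T_q)^{\frac{q-2\ell}{4\ell-q}} .
\end{equation}
\end{theorem}

\begin{remark}
For $q=2\ell$ the inequality gives no information, because tuples with repeated indices already force $T_{2\ell}\gtrsim Dn^\eta$. The gain over sphere packing comes from moments strictly between $2\ell$ and $4\ell$. When $\ell=1$ there is no even integer in that range, which is why $t=2$ and $t=3$ need a separate argument.
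\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $t\ge4$]
Here $\ell\ge2$, and $\eta$ is an integer with $\ell/3\le\eta\le\ell/2$. Take $q=2(\ell+\eta)$, so that $t\le q<4\ell$. Lemma~\ref{lem:even} gives $T_q\lesssim D$, and \eqref{eq:core} becomes
\[
n^\eta\lesssim D^{1+\frac{2\eta}{\ell-\eta}}=D^{\frac{\ell+\eta}{\ell-\eta}} .
\]
Since $y(1-y)/(1+y)\ge1/6$ for $1/3\le y\le1/2$, we conclude that
\[
D\gtrsim n^{\eta(\ell-\eta)/(\ell+\eta)}\ge n^{\ell/6}.
\]
This is~\eqref{eq:goal}.
\end{proof}

\subsection{Two and three errors}

Now let $t\in\{2,3\}$. Then $\ell=1$, $\eta=1/3$, and $P^r\approx Dn^{4/3}$. We shall bound the third moment of $f$. Let $\nu$ be the distribution of $\bb_i-\bb_j$ for independent uniformly random indices $i,j$. Thus $\widehat\nu=|f|^2$ and
\begin{equation}\label{eq:nu}
\nu=\frac1n\,\bm{1}_{\{\bzero\}}+\nu',\qquad\text{where }\nu'\eqdef n^{-2}R'_1 .
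\end{equation}

\begin{lemma}\label{lem:diff}
For $t\in\{2,3\}$, we have $\norm{\nu'}_\infty\lesssim D^{t-1}P^{-r}$.
\end{lemma}

\begin{proof}
For $t=2$, Lemma~\ref{lem:count} gives $\norm{\nu'}_\infty\lesssim Q^r/n^2=DP^{-r}$. Let $t=3$, and put
\[
V\eqdef\{\bb_i+\bb_j: i,j\in[n]\},\qquad W\eqdef\{\bd_i:i\in[n]\}.
\]
We show in turn that $V$ is large, that $W$ is large, and that $R'_1$ is small.

By the Cauchy--Schwarz inequality, Parseval's identity, and Lemma~\ref{lem:even} with $j=2$,
\[
|V|\ge\norm{\mu*\mu}_2^{-2}=P^r/T_4\gtrsim P^r/D .
\]

Next, let $I$ be a set of indices on which $\bd_i$ is constant. The vectors $\ba_i+\bv$, with $i\in I$ and $\bv\in V$, are pairwise distinct. Indeed, a coincidence with two different values of $i$ would contradict Lemma~\ref{lem:norel} with $\norm{\bx}_1=2$ and $\norm{\by}_1\le4$. By~\eqref{eq:digits}, these vectors lie in a cube of side $5P$. Hence $|I|\,|V|\lesssim P^r$, so $|I|\lesssim D$. It follows that $|W|\gtrsim n/D$.

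Finally, fix $\bg$ and let $J$ be the set of pairs $(i,j)$ with $i\ne j$ and $\bb_i-\bb_j=\bg$. The vectors $\ba_i-\ba_j+\bm{w}$, with $(i,j)\in J$ and $\bm{w}\in W$, are pairwise distinct. This time a coincidence between different pairs would contradict the second part of Lemma~\ref{lem:norel}, with $0<\norm{\bx}_1\le4$ and $\norm{\by}_1\le2$. By~\eqref{eq:digits}, these vectors lie in a cube of side $4Q$. Hence $|J|\lesssim Q^r/|W|\lesssim Q^rD/n$, and
\[
\nu'(\bg)=|J|/n^2\lesssim Q^rD/n^3=D^2P^{-r}.
\]
\end{proof}

The next lemma converts this pointwise bound into a bound on an odd moment. Its middle step is the majorant inequality~\cite{HL} for the exponent $4$.

\begin{lemma}\label{lem:third}
We have $\int|f|^3\le\norm{\mu}_2^{1/2}\,\norm{\nu}_4$.
\end{lemma}

\begin{proof}
Let $G=f|f|$, and let $F\in\ell_2(\Z^r)$ be the sequence whose Fourier transform is $G$. By Parseval's identity and H\"older's inequality,
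\[
\int|f|^3=\int f\,\overline G=\sum_{\bg}\mu(\bg)\overline{F(\bg)}\le\norm{\mu}_{4/3}\norm{F}_4 .
\]
The pointwise square $F^2$ has Fourier transform $G*G$, and $|G|=\widehat\nu$. Therefore
\[
\norm{F}_4^4=\int|G*G|^2\le\int(\widehat\nu*\widehat\nu)^2=\norm{\nu}_4^4 .
\]
Finally, $\norm{\mu}_{4/3}\le\norm{\mu}_1^{1/2}\norm{\mu}_2^{1/2}=\norm{\mu}_2^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for $t\in\{2,3\}$]
We may assume $D\le n^{1/3}$, as otherwise \eqref{eq:goal} holds. By Lemma~\ref{lem:diff}, $\norm{\nu'}_\infty\lesssim D^{t-2}n^{-4/3}$. Since $\norm{\nu'}_1\le1$, the decomposition~\eqref{eq:nu} gives
\begin{align*}
\norm{\mu}_2^2=\nu(\bzero)&\le n^{-1}+\norm{\nu'}_\infty\lesssim n^{-1},\\
\norm{\nu}_4&\le n^{-1}+\norm{\nu'}_\infty^{3/4}\lesssim D^{3(t-2)/4}\,n^{-1}.
\end{align*}
By Lemma~\ref{lem:third},
\[
T_3\lesssim Dn^{4/3}\cdot n^{-1/4}\cdot D^{3(t-2)/4}n^{-1}=D^{(3t-2)/4}\,n^{1/12}.
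\]
Now apply~\eqref{eq:core} with $q=3$:
\[
n^{1/3}\lesssim D\,T_3^2\lesssim D^{3t/2}\,n^{1/6}.
\]
Thus $D\gtrsim n^{1/(9t)}$, which is~\eqref{eq:goal}.
\end{proof}

\section{Proof of the Two-Scale Moment Inequality}\label{sec:proof}

We look for a signed sum of $2k$ of the $\ba_i$ that is short enough to equal a signed sum of $2\ell$ of the $\bb_i$. Since $2k+2\ell=2t$, Lemma~\ref{lem:norel} says that none exists, and \eqref{eq:core} is the price of this fact.

We use the following observation repeatedly. If $\psi\ge0$ is supported in $[-M,M]^r$, then
\begin{equation}\label{eq:near0}
\operatorname{Re}\widehat\psi(\bxi)\ge\tfrac12\widehat\psi(\bzero)\quad\text{for all }\bxi\in U_M\eqdef\Bigl\{\bxi:\norm{\bxi}_\infty\le\frac1{6rM}\Bigr\},
\end{equation}
because all the phases are at most $\pi/3$ in magnitude. The set $U_M$ has measure $(3rM)^{-r}$.

The first step is to put a distribution on the short sums that is both spread out and almost positive definite.

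\begin{lemma}\label{lem:rho}
There is an even probability distribution $\rho$ on $\Z^r\cap[-P,P]^r$ with the following properties.
\begin{enumerate}
\item If $\rho(\bg)>0$, then $R_k(\bg)>0$.
\item $P^r\int|\widehat\rho|^2\lesssim D$.
\item $\widehat\rho(\bxi)\ge-w$ for all $\bxi$, where $0<w\lesssim n^{-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(\bg)=\prod_{c\in[r]}\max\{0,1-|g_c|/P\}$. Its Fourier transform is a product of Fej\'er kernels, so $\widehat\phi$ is even and nonnegative, $\int\widehat\phi=1$, and $\widehat\phi(\bzero)=P^r$. Put $\psi=\phi R_k$, which is even, nonnegative, and supported in $[-P,P]^r$. Let $S(\bzeta)=\sum_i\mathrm{e}(\ip{\bzeta}{\ba_i})$. By Lemma~\ref{lem:positive},
\begin{equation}\label{eq:psi}
\widehat\psi(\bxi)=\int\widehat\phi(\bxi-\bzeta)\,\widehat{R_k}(\bzeta)\,d\bzeta
\ge\frac12\int\widehat\phi(\bxi-\bzeta)\,|S(\bzeta)|^{2k}\,d\bzeta-K_kn^k .
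\end{equation}
In particular, $\widehat\psi\ge-K_kn^k$ everywhere.

For $\bzeta\in U_N\subseteq U_P$, \eqref{eq:near0} gives $|S(\bzeta)|\ge n/2$ and $\widehat\phi(\bzeta)\ge P^r/2$. Hence, at $\bxi=\bzero$, the first term on the right of~\eqref{eq:psi} is
\[
\gtrsim P^r\,n^{2k}N^{-r}=n^{2k}Q^{-r}\approx n^{k+\eta}.
\]
Since $\eta\ge1/3$ and $n\ge r^{C_0r}$ with $C_0$ large, this term is at least $2K_kn^k$. It follows that
\[
\widehat\psi(\bzero)\gtrsim n^{2k}Q^{-r}\approx n^{k+\eta}.
\]

Define $\rho=\psi/\widehat\psi(\bzero)$. Property 1) is clear, and 3) holds with $w=K_kn^k/\widehat\psi(\bzero)$. Since $2k\ge t$, Lemma~\ref{lem:count} gives
\[
\norm{\rho}_\infty\lesssim\frac{n^{2k-t}}{n^{2k}Q^{-r}}=DP^{-r}.
\]
As $\int|\widehat\rho|^2=\norm{\rho}_2^2\le\norm{\rho}_\infty$, property 2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Draw $\bg$ from $\rho$, and independently draw uniformly random indices $j_1,\ldots,j_{2\ell}$. By orthogonality, $\int\widehat\rho\,|f|^{2\ell}$ is the probability that
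\[
\bg+\bb_{j_1}+\cdots+\bb_{j_\ell}-\bb_{j_{\ell+1}}-\cdots-\bb_{j_{2\ell}}=\bzero .
\]
By property 1), $\bg=\sum_ix_i\ba_i$ for some $\bx\in\{0,\pm1\}^n$ of weight $2k$. So Lemma~\ref{lem:norel} excludes this event, and
\begin{equation}\label{eq:zero}
P^r\int\widehat\rho\,|f|^{2\ell}=0 .
\end{equation}
Here $\widehat\rho$ is real, since $\rho$ is even. For a threshold $\lambda>0$, split the torus into the three parts
\[
U_P,\qquad \Omega_+\eqdef\{|f|\ge\lambda\}\setminus U_P,\qquad \Omega_-\eqdef\{|f|<\lambda\}\setminus U_P .
\]
On $U_P$, \eqref{eq:near0} gives $\widehat\rho\ge1/2$ and $|f|\ge1/2$. Therefore
\begin{equation}\label{eq:part1}
P^r\int_{U_P}\widehat\rho\,|f|^{2\ell}\ge c_1\eqdef2^{-2\ell-1}(3r)^{-r}\gtrsim1 .
\end{equation}
On $\Omega_+$, we use property 3) and $q\ge2\ell$:
\begin{equation}\label{eq:part2}
P^r\int_{\Omega_+}\widehat\rho\,|f|^{2\ell}\ge-w\,P^r\int_{\Omega_+}|f|^{2\ell}\ge-w\,\lambda^{-(q-2\ell)}\,T_q .
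\end{equation}
On $\Omega_-$, we use the Cauchy--Schwarz inequality, property 2), and $q<4\ell$:
\begin{equation}\label{eq:part3}
\Bigl|P^r\int_{\Omega_-}\widehat\rho\,|f|^{2\ell}\Bigr|
\le\Bigl(P^r\int|\widehat\rho|^2\Bigr)^{1/2}\Bigl(P^r\int_{\Omega_-}|f|^{4\ell}\Bigr)^{1/2}
\le\bigl(c_2D\,\lambda^{4\ell-q}\,T_q\bigr)^{1/2},
\end{equation}
where $0<c_2\lesssim1$.

Choose $\lambda$ so that the right side of~\eqref{eq:part3} equals $c_1/2$. Then $\lambda^{-1}\lesssim(DT_q)^{1/(4\ell-q)}$, and \eqref{eq:zero}--\eqref{eq:part3} give
\[
\frac{c_1}2\le w\,\lambda^{-(q-2\ell)}\,T_q\lesssim n^{-\eta}\,T_q\,(DT_q)^{\frac{q-2\ell}{4\ell-q}} .
\]
This is~\eqref{eq:core}.
\end{proof}

\section{Upper bound for single-error correction with double-error detection}\label{sec:upper}

We turn to $m=3$. By Proposition~\ref{prop:matrix}, we need a bounded matrix in which no three columns are close to being linearly dependent. We label the columns by the points of a Cantor-like subset of a grid, and lift each label to $L$ paraboloids, one for each scale. The gaps in the set ensure that any three labels lie in a cell that is not much larger than their diameter, and the paraboloid of that cell keeps them away from a line.

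\begin{construction}[Multiscale paraboloid parity-check matrix]\label{cons}
Let $3\le r<n$ and $1\le L\le r-2$, and set
\[
d=r-L-1,\qquad q=\bigl\lceil n^{1/(dL)}\bigr\rceil,\qquad B=2q .
\]
Let $Z$ be the set of vectors in $[B^L]^d$ such that every base-$B$ digit of every coordinate is less than $q$. Then $|Z|=q^{dL}\ge n$. For $\bz\in Z$ and $1\le j\le L$, write $\bz^{(j)}=\bz\bmod B^j$, and define
\[
\bh(\bz)\eqdef\frac1{B^L}\Bigl(B^L,\ \bz,\ \frac{\norm{\bz^{(1)}}^2}{dB},\ \frac{\norm{\bz^{(2)}}^2}{dB^2},\ \ldots,\ \frac{\norm{\bz^{(L)}}^2}{dB^L}\Bigr)\in[0,1]^r .
\]
Let $H$ have the columns $\bh(\bz)$ for any $n$ distinct points $\bz\in Z$, and let $\cC=\ker H$.
\end{construction}

\begin{lemma}\label{lem:cons}
The matrix in Construction~\ref{cons} satisfies $s_3(H)\ge\bigl(26\,d\,B^{L+1}\bigr)^{-1}$.
\end{lemma}

\begin{proof}
Let $\bz_0,\bz_1,\bz_2\in Z$ be distinct, let $x_0,x_1,x_2\in\R$, and put $E=B^L\norm{\sum_ix_i\bh(\bz_i)}_\infty$. We must show that $|x_i|\le26dBE$ for each $i$. Reading off the coordinates, we have
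\begin{equation}\label{eq:checks}
\Bigl|\sum_ix_i\Bigr|\le\frac E{B^L},\qquad
\Bigl\lVert\sum_ix_i\bz_i\Bigr\rVert_\infty\le E,\qquad
\Bigl|\sum_ix_i\norm{\bz_i^{(j)}}^2\Bigr|\le dB^jE\quad(1\le j\le L).
\end{equation}
After relabeling, we may assume that $x_1x_2\ge0$. Put
\[
\bv_1=\bz_1-\bz_0,\qquad\bv_2=\bz_2-\bz_0,\qquad \bv=x_1\bv_1+x_2\bv_2 .
\]
Since $\bv=\sum_ix_i\bz_i-(\sum_ix_i)\bz_0$, \eqref{eq:checks} gives $\norm{\bv}_\infty\le2E$.

Let $j$ be the least integer for which the three vectors $\lfloor\bz_i/B^j\rfloor$ are equal, so that $1\le j\le L$. Write $\bu_i=\bz_i^{(j)}\in[B^j]^d$. Then $\bu_i=\bu_0+\bv_i$ for $i=1,2$, and expanding the squares gives
\[
x_1\norm{\bv_1}^2+x_2\norm{\bv_2}^2=\sum_ix_i\norm{\bu_i}^2-2\ip{\bu_0}{\bv}-\Bigl(\sum_ix_i\Bigr)\norm{\bu_0}^2 .
\]
The three terms on the right have magnitudes at most $dB^jE$, $4dB^jE$, and $dB^jE$. The two terms on the left cannot have opposite signs. Hence
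\begin{equation}\label{eq:convex}
|x_1|\norm{\bv_1}^2+|x_2|\norm{\bv_2}^2\le6dB^jE .
\end{equation}

By the minimality of $j$, after possibly exchanging the indices $1$ and $2$, we have $\lfloor\bz_1/B^{j-1}\rfloor\ne\lfloor\bz_0/B^{j-1}\rfloor$. All digits are less than $B/2$, so every coordinate of a point of $Z$ has remainder at most $B^{j-1}/2$ modulo $B^{j-1}$. It follows that $\norm{\bv_1}\ge B^{j-1}/2$. Then \eqref{eq:convex} gives $|x_1|\norm{\bv_1}\le12dBE$, and so
\[
|x_2|\norm{\bv_2}_\infty\le|x_1|\norm{\bv_1}_\infty+\norm{\bv}_\infty\le13dBE .
\]
As $\bv_1$ and $\bv_2$ are nonzero integer vectors, $|x_1|\le12dBE$ and $|x_2|\le13dBE$. The first inequality in~\eqref{eq:checks} now gives $|x_0|\le26dBE$.
\end{proof}

\begin{theorem}\label{thm:upper}
Construction~\ref{cons} gives a linear $[n,\ge n-r]$ code $\cC$ with
\begin{equation}\label{eq:upper}
\Gamma_3(\cC)\le 53\,r\,4^{L+1}\;n^{1+\frac{L+1}{L(r-L-1)}} .
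\end{equation}
In particular, for every fixed $r\ge5$,
\[
\Gamma_3(n,n-r)=O\Bigl(n^{1+\frac1{r-2\sqrt r}}\Bigr).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:matrix} and Lemma~\ref{lem:cons}, $\Gamma_3(\cC)\le52dB^{L+1}n+2$, and the same bound holds for a subcode of dimension exactly $n-r$. Since $B\le4n^{1/(dL)}$, we obtain~\eqref{eq:upper}. For $L=\lceil\sqrt r\rceil-1$,
\[
\frac{L(r-L-1)}{L+1}=r-\frac r{L+1}-L\ge r-2\sqrt r ,
\]
which proves the second assertion.
\end{proof}

The choice $L=1$ gives the Gilbert--Varshamov exponent $1+2/(r-2)$. The choice $L=2$ already improves on it for every $r\ge7$.

\begin{remark}
The code can be decoded with $O(rn)$ arithmetic operations, for $\Delta/\delta=2n/s_3(H)$. Call an index $i$ consistent if $\norm{H\by-\lambda\bh_i}_\infty\le n\delta$ for some $\lambda\in\R$; this is tested by intersecting $r$ intervals. Output ``e'' if no index is consistent, $\{i\}$ if only $i$ is consistent, and $\emptyset$ otherwise. Every index is consistent when $\be=\bzero$, and the location of a single error is always consistent, so (D1) holds with $\tau=1$. If $\be$ has weight at most $2$ and $i$ is consistent, then $\norm{H\be-\lambda\bh_i}_\infty\le2n\delta$, and hence $|e_j|\le2n\delta/s_3(H)=\Delta$ for all $j\ne i$. This gives (D2) with $\sigma=1$.
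\end{remark}

\begin{remark}
Both theorems have a geometric reading for columns of the form $(1,\bm{p}_i)$. For fixed $r\ge5$, the cube $[0,1]^{r-1}$ contains $n$ points, each at distance $\Omega(n^{-1/(r-2\sqrt r)})$ from every line through two others. This is nearly the largest possible distance between the closest pair of points. On the other hand, among any $n$ points of the cube, one is within $O(n^{-37/(18r)})$ of the affine hull of three others.
\end{remark}

It remains to combine the bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A factor $r^{O(1)}$ in $\Gamma_m(n,n-r)$ changes $\kappa_m(n,r)$ by $O(r\log r/\log n)=o(1)$. Hence Proposition~\ref{prop:classical} gives
\[
t-o(1)\le\kappa_m(n,r)\le m-1+o(1)
\]
for every $m\ge2$, which settles $m=2$. For $m=3$, apply~\eqref{eq:upper} with $L=\lceil\log_2r\rceil$. Then $4^{L+1}=r^{O(1)}$ and $r(L+1)/(L(r-L-1))\to1$, so $\kappa_3(n,r)\le1+o(1)$. For $m\ge4$, Theorem~\ref{thm:lower} gives $\kappa_m(n,r)\ge\theta_t-o(1)$. Finally, $\theta_2=\frac{37}{36}\cdot2$, $\theta_3=\frac{82}{81}\cdot3$, and $\theta_t\ge\frac{16}{15}t$ for $t\ge4$.
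\end{proof}

\begin{thebibliography}{99}

\bibitem{Behrend}
F.~A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~32, pp.~331--332, 1946.

\bibitem{CT}
J.~Cilleruelo and C.~Timmons, ``$k$-fold Sidon sets,'' \emph{Electron. J. Combin.}, vol.~21, no.~4, 2014.

\bibitem{CPZ}
A.~Cohen, C.~Pohoata, and D.~Zakharov, ``Lower bounds for incidences,'' \emph{Invent. Math.}, vol.~240, no.~3, pp.~1045--1118, 2025.

\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an, ``On a problem of Sidon in additive number theory, and on some related problems,'' \emph{J. London Math. Soc.}, vol.~16, pp.~212--215, 1941.

\bibitem{HL}
G.~H. Hardy and J.~E. Littlewood, ``Notes on the theory of series (XIX): A problem concerning majorants of Fourier series,'' \emph{Quart. J. Math.}, vol.~6, pp.~304--315, 1935.

\bibitem{JLHH}
Z.~Jiang, W.~Liu, Z.~Huang, and H.~Hou, ``Optimal exponent of the single-error correction threshold with fixed redundancy for analog error-correcting codes,'' arXiv:2608.08171, 2026.

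\bibitem{KM}
Z.~Kelley and R.~Meka, ``Strong bounds for 3-progressions,'' in \emph{Proc. 64th IEEE Symp. Foundations of Computer Science}, 2023.

\bibitem{LJWW}
H.~Li, Z.~Jian, X.~Wang, and H.~Wei, ``Sharp bounds and new constructions for single-error detection and correction in analog codes,'' arXiv:2606.03011, 2026.

\bibitem{LT}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I: Sequence Spaces}. Berlin: Springer, 1977.

\bibitem{OP}
M.~Ortega and S.~Prendiville, ``Extremal Sidon sets are Fourier uniform, with applications to partition regularity,'' arXiv:2110.13447, 2021.

\bibitem{Roth20}
R.~M. Roth, ``Analog error-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~7, pp.~4075--4088, 2020.

\bibitem{RZYSJ}
R.~M. Roth, Z.~Zhu, C.~Yuan, P.~H. Siegel, and A.~Jiang, ``On the height profile of analog error-correcting codes,'' arXiv:2602.20366, 2026.

\bibitem{WR}
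H.~Wei and R.~M. Roth, ``Multiple-error-correcting codes for analog computing on resistive crossbars,'' arXiv:2402.13503, 2024.

\bibitem{Yekhanin}
S.~Yekhanin, ``Nonlinear fixed-distance codes via real lifts of moment configurations,'' arXiv:2610.19960, 2026.

\bibitem{Zakharov}
D.~Zakharov, ``Upper bounds for Heilbronn's triangle problem in higher dimensions,'' arXiv:2211.15715, 2022.

\bibitem{ZYRSJ}
Z.~Zhu, C.~Yuan, R.~M. Roth, P.~H. Siegel, and A.~Jiang, ``A new class of geometric analog error correction codes for crossbar based in-memory computing,'' arXiv:2603.03723, 2026.

\end{thebibliography}
\end{document}
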